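\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,cite,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathbb P}

\title{An elementary proof of the polynomial improvement for the odd cycle--complete Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound
\[ r(C_\ell,K_k)\ge k^{1+\frac{1}{\ell-2}+\frac{1}{(\ell-2)(2\ell-5)}+o(1)}, \]
for fixed odd $\ell\ge5$, due to Campos, Jenssen, Michelen, Pfender and Sahasrabudhe. It uses only the first moment method, Chebyshev's inequality and Tur\'an's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A $C_\ell$-free graph with no independent set of size $k$ has a bounded number of vertices, and the \emph{cycle-complete} Ramsey number $r(C_\ell,K_k)$ is one more than the largest possible number. We fix an odd $\ell$ and let $k\to\infty$. Erd\H{o}s \cite{Erdos} showed with a random graph that these numbers grow faster than $k^{1+c}$ for some $c=c(\ell)>0$, and in 1977 Spencer \cite{Spencer} obtained
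\begin{equation}\label{eq:spencer}
r(C_\ell,K_k)\ge k^{1+\frac1{\ell-2}+o(1)}.
\end{equation}
This exponent corresponds to the \emph{deletion threshold}, the density at which a random graph has as many $\ell$-cycles as edges. For odd $\ell>7$ it was first improved by Campos, Jenssen, Michelen, Pfender and Sahasrabudhe \cite{CJMPS}. In this paper we give a simpler proof of their theorem, with the same exponent.

\begin{theorem}\label{thm:main1}
Let $\ell\ge5$ be odd and let $\eps_\ell=((\ell-2)(2\ell-5))^{-1}$. Then
\[ r(C_\ell,K_k)\ge k^{1+\frac1{\ell-2}+\eps_\ell+o(1)}. \]
\end{theorem}

As in \cite{CJMPS}, we start from a union of two blow-ups of random graphs and then delete vertices and edges. The main difficulty in \cite{CJMPS} is to show that the edge deletions do not create a large independent set. This is done by a spectral count of the walks that begin and end in a given set, which needs a norm bound for random matrices and a delocalisation estimate for the top eigenvector. A multi-round exposure argument then completes the proof.

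Two changes let us do without all of these steps. First, we read both blow-ups, and the way they overlap, from a single sparse random graph $H$. Degenerate cycles are then handled by the fact that an odd closed walk contains an odd cycle. Second, and more importantly, we use a different deletion rule. We define \emph{conflicts} between pairs of edges so that every $\ell$-cycle contains a conflicting pair, while each edge is in only polylogarithmically many conflicts. Resolving the conflicts at random then costs only a polylogarithmic factor in the independence number, however they are distributed.

\subsection{A brief history of the problem and the method}

For odd $\ell$, Sudakov \cite{Sudakov} and Li and Zang \cite{LiZang} proved the upper bound
\[ r(C_\ell,K_k)=O\big(k^{1+\frac2{\ell-1}}(\log k)^{-\frac2{\ell-1}}\big). \]
Bohman and Keevash \cite{BK} and Mubayi and Verstra\"ete \cite{MV} gained logarithmic factors in \eqref{eq:spencer}, and the latter paper also raised the exponent for $\ell\in\{5,7\}$. In these two cases Conlon, Mattheus, Mubayi and Verstra\"ete \cite{CMMV} reached the exponents $10/7$ and $5/4$, which are better than those in Theorem~\ref{thm:main1}.

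Superimposed blow-ups were introduced by Hefty, Horn, King and Pfender \cite{HHKP} in their work on $R(3,k)$, following an idea of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. For later work on the triangle case, see \cite{ACM,HHHKP}. The description of the vertex set as a random set of red--blue pairs is already in \cite{HHKP}. From \cite{CJMPS} we take the choice of parameters (up to logarithms), the use of vertex deletion for degenerate cycles, and the key observation that the two colours cannot alternate around an odd cycle. Our remaining tools are standard: small subgraphs of a sparse random graph are sparse, and the local minima of a random labelling form an independent set, as in the usual proof of the Caro--Wei bound (see \cite{AS}).

\section{The Construction}

Fix an odd integer $\ell\ge5$ and let $n$ be sufficiently large. Logarithms are natural, implicit constants may depend on $\ell$, and the length of a path or walk is its number of edges. Set
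\begin{equation}\label{eq:parameters}
g=2\ell-4,\qquad d=\frac{n^{1/g}}{\log n}\qquad\text{and}\qquad p=\frac dn .
\end{equation}
Note that $g$ is even and $g\ge6$. We build our graph $G$ in three steps.

\subsection{Two blow-ups from one random graph}

Colour $\lfloor n/2\rfloor$ elements of $[n]$ red and the others blue, and sample $H\sim G(n,p)$ on this vertex set. An edge of $H$ is \emph{mixed} if it has one red end and one blue end. Otherwise it takes the common colour of its ends.

Let $G'$ be the graph whose vertices are the mixed edges of $H$, where $x$ and $y$ are adjacent if their red ends are adjacent in $H$ or their blue ends are adjacent in $H$.

\subsection{Vertex deletion step}

Let $D$ be the set of mixed edges that belong to a connected subgraph of $H$ which contains a cycle and has at most $g+1$ edges. We pass to the induced subgraph $G'-D$.

Let $xy$ be an edge of $G'-D$. Since $x$ lies on no triangle or $4$-cycle of $H$, the edges $x$ and $y$ are disjoint, and exactly one red or blue edge $e$ joins them. Thus $x,e,y$ form a path of length three in $H$, which we call $P_{xy}$.

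\subsection{Edge deletion step}

Say that two distinct edges $xy$ and $x'y'$ of $G'-D$ \emph{conflict} if some cycle of length $2\ell-1=g+3$ in $H$ contains both $P_{xy}$ and $P_{x'y'}$.

Give the edges of $G'-D$ independent uniformly random labels in $[0,1]$. Keep an edge if its label is smaller than the label of every edge it conflicts with, and delete it otherwise. The resulting spanning subgraph of $G'-D$ is $G$. By construction, no two edges of $G$ conflict.

We shall prove the following about this graph.

\begin{theorem}\label{thm:main2}
The graph $G$ has no odd cycle of length at most $\ell$, and with high probability
\[ |V(G)|\ge dn/5\qquad\text{and}\qquad \alpha(G)\le p^{-1}(\log n)^{10}. \]
\end{theorem}

To deduce Theorem~\ref{thm:main1}, given a large $k$, let $n$ be the largest integer for which
\[ p^{-1}(\log n)^{10}=n^{1-1/g}(\log n)^{11}<k. \]
Then $n=k^{g/(g-1)+o(1)}$, and Theorem~\ref{thm:main2} gives
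\[ r(C_\ell,K_k)>dn/5=n^{1+1/g+o(1)}=k^{\frac{g+1}{g-1}+o(1)}. \]
This is the required bound, since $\frac{g+1}{g-1}=1+\frac2{2\ell-5}=1+\frac1{\ell-2}+\eps_\ell$.

\subsection{Heuristic discussion of the construction}

This subsection is not used in the proof. Grouping the mixed edges by their red ends, or by their blue ends, displays $G'$ as a union of blow-ups of the red and blue halves of $H$. Up to logarithms, $G'$ has $dn$ vertices and independence number $n/d$, so we would like $d$ to be as large as possible.

An $\ell$-cycle in $G'$ traces out a closed walk in $H$, with one step for each of its edges and one more for each change of colour. As $\ell$ is odd, there are at most $\ell-1$ changes, so the walk has length at most $2\ell-1$. A given path of length three in $H$ extends to a $(2\ell-1)$-cycle in about $d^g/n$ ways on average, and \eqref{eq:parameters} makes this number small. An edge of $G'$ may still lie on many $\ell$-cycles, since the vertex at which the colour does not change can be chosen in about $d$ ways. However, all these choices trace out the same cycle of $H$, so they are all destroyed by the same conflict.

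\section{Removing the short odd cycles}

In this section we show that the two deletion steps destroy all short odd cycles. The argument is deterministic.

\begin{lemma}\label{lem:cycles}
Every odd cycle of length at most $\ell$ in $G'-D$ contains two conflicting edges.
\end{lemma}

\begin{proof}
Let $x_1\ldots x_j$ be such a cycle, with indices taken modulo $j$, and let $e_i$ be the middle edge of $P_{x_ix_{i+1}}$. If $e_{i-1}$ and $e_i$ have the same colour then they contain the same end of $x_i$, and otherwise they contain opposite ends. We therefore obtain a closed walk $W$ in $H$ by traversing $e_1,\ldots,e_j$ in turn and inserting $x_i$ whenever the colour changes between $e_{i-1}$ and $e_i$. The number $c$ of changes is even, so $c\le j-1$. Hence $W$ has odd length
\begin{equation}\label{eq:length}
j+c\le 2j-1\le 2\ell-1=g+3,
\end{equation}
and so the edges of $W$ contain an odd cycle $Z$.

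Suppose that $Z$ has length at most $g+1$. If $Z$ contains some $x_i$, then $x_i\in D$. If not, then $Z$ is made up of at most $\ell$ of the edges $e_i$. Choose one of them and add the corresponding $x_i$ to $Z$. This gives a connected graph with at most $\ell+1\le g+1$ edges, and again $x_i\in D$. Both cases contradict the choice of our cycle.

Since $g$ is even, it follows that $Z$ has length at least $g+3$. Thus equality holds throughout \eqref{eq:length}, and $Z$ contains every edge of $W$. In particular $j=\ell\ge5$, and $Z$ contains all of the $e_i$ and all but one of the $x_i$. After a cyclic relabelling it contains $x_1$, $x_2$ and $x_3$. Then $P_{x_1x_2}$ and $P_{x_2x_3}$ both lie on $Z$, so $x_1x_2$ and $x_2x_3$ conflict.
\end{proof}

\section{Basic properties of the random graph}

We need four facts about $H$. Set
\[ s=\lceil 3p^{-1}\log n\rceil,\qquad a=\lceil 15ps^2\rceil\qquad\text{and}\qquad t=\lceil\log n\rceil, \]
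and let $\cA$ be the event that the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{A:size} At least $dn/5$ mixed edges lie outside $D$.
\item\label{A:ind} $\alpha(H)<s$.
\item\label{A:sparse} Every set of $2s$ vertices spans fewer than $a$ edges of $H$.
\item\label{A:paths} For all distinct $u,v\in[n]$, the union of the $u$--$v$ paths of length at most $g$ in $H$ has at most $gt$ edges.
\end{enumerate}

\begin{lemma}\label{lem:A}
$\PP(\cA)=1-o(1)$.
\end{lemma}

\begin{proof}
The number of mixed edges is binomial with mean $(1/4+o(1))dn$, so by Chebyshev's inequality it is $(1/4+o(1))dn$ with high probability. A connected graph that contains a cycle has at most as many vertices as edges. So if it has $m\le g+1$ edges, the expected number of its copies in $H$ is at most $n^mp^m\le d^{g+1}$. There are $O(1)$ such graphs, and hence $\mathbb E|D|=O(d^{g+1})=o(dn)$. Markov's inequality now gives \ref{A:size}.

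The probabilities that \ref{A:ind} and \ref{A:sparse} fail are at most
\[ \binom ns(1-p)^{\binom s2}\le\big(ne^{-p(s-1)/2}\big)^s=o(1)
\quad\text{and}\quad
\binom n{2s}\binom{2s^2}{a}p^a\le n^{2s}e^{-a}=o(1), \]
respectively, where we used $a\ge 2e^2ps^2$ and $a\ge45s\log n$.

Finally, suppose that \ref{A:paths} fails for $u,v$. An \emph{ear} of a graph $F$ is a path of length between $1$ and $g$ whose ends are in $F$ and whose edges and interior vertices are not. Let $F_0$ be the edgeless graph on $\{u,v\}$. We claim that there are subgraphs $F_0\subset F_1\subset\cdots\subset F_t$ of $H$, each obtained from the previous one by adding an ear. Indeed, for $i<t$ the graph $F_i$ has fewer than $gt$ edges, so some $u$--$v$ path of length at most $g$ has an edge outside $F_i$. Extending this edge along the path, in both directions, until it first meets $V(F_i)$ gives the next ear.

Each $F_i$ has at most $2+(g-1)t\le gt$ vertices. An ear of length $j$ can thus be chosen in at most $(gt)^2n^{j-1}$ ways, and it requires $j$ new edges to be present. As $n^{j-1}p^j=d^j/n\le(\log n)^{-g}$ for $j\le g$, the expected number of such sequences, over all $u,v$, is at most
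\[ n^2\Big((gt)^2\sum_{j=1}^g n^{j-1}p^j\Big)^t\le n^2\big(g^3t^2(\log n)^{-g}\big)^t\le n^2e^{-3t}=o(1). \]
So \ref{A:paths} also holds with high probability.
\end{proof}

\section{Independent set calculation}

From now on we fix a graph $H$ satisfying $\cA$, so that only the labels are random. Put $\Delta=(gt+3)^2$. We first record what $\cA$ says about $G'$.

\begin{lemma}\label{lem:before}
We have $\alpha(G')<a$, and each edge of $G'-D$ conflicts with fewer than $\Delta$ others.
\end{lemma}

\begin{proof}
Let $I$ be independent in $G'$. The red ends of the members of $I$ form an independent set in $H$, and so do the blue ends. By \ref{A:ind}, the members of $I$ are therefore edges of $H$ inside a set of at most $2s$ vertices, and $|I|<a$ by \ref{A:sparse}.

Now let $xy$ be an edge of $G'-D$, and let $u,v$ be the ends of $P_{xy}$. A cycle of length $g+3$ that contains $P_{xy}$ is the union of $P_{xy}$ and a $u$--$v$ path of length $g$. By \ref{A:paths}, all such cycles together use at most $gt+3$ edges of $H$. If $x'y'$ conflicts with $xy$, then $x'$ and $y'$ are two of these edges, which leaves fewer than $\Delta$ choices for $x'y'$.
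\end{proof}

These two bounds are all that we need to control the edge deletion step.

\begin{lemma}\label{lem:after}
If $I\subset V(G)$ has size $k\ge2a$, then
\[ \PP\big(I\text{ is independent in }G\big)\le\exp\Big(-\frac{k^2}{4a\Delta^3}\Big). \]
\end{lemma}

\begin{proof}
By Tur\'an's theorem, a graph with $k$ vertices and $m$ edges has an independent set of size at least $k^2/(2m+k)$. Since $\alpha(G')<a$ and $k\ge2a$, the set $I$ spans at least $(k^2/a-k)/2\ge k^2/(4a)$ edges of $G'-D$.

For an edge $f$ of $G'-D$, let $S(f)$ consist of $f$ and the edges that conflict with it, so that $|S(f)|\le\Delta$. As conflict is symmetric, there are at most $\Delta^2$ edges $f'$ for which $S(f')$ meets $S(f)$. We may therefore greedily choose at least $k^2/(4a\Delta^2)$ edges $f$ inside $I$ whose sets $S(f)$ are pairwise disjoint.

An edge $f$ is kept exactly when it has the smallest label in $S(f)$. Hence the chosen edges are kept independently, each with probability at least $1/\Delta$. The probability that none of them is kept is at most $(1-1/\Delta)^{k^2/(4a\Delta^2)}$, which proves the lemma.
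\end{proof}

It remains to take a union bound.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
No two edges of $G$ conflict, so by Lemma~\ref{lem:cycles} it has no odd cycle of length at most $\ell$. By Lemma~\ref{lem:A} we may assume that $\cA$ holds, and then $dn/5\le|V(G)|\le n^2$.

Let $k=\lceil12a\Delta^3\log n\rceil$. By Lemma~\ref{lem:after}, the probability that $G$ has an independent set of size $k$ is at most
\[ n^{2k}\exp\Big(-\frac{k^2}{4a\Delta^3}\Big)\le n^{2k}\cdot n^{-3k}=o(1). \]
Since $a=O(p^{-1}(\log n)^2)$ and $\Delta=O((\log n)^2)$, we have $k=O(p^{-1}(\log n)^9)$, and the theorem follows.
\end{proof}

\end{document}
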